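\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\link}{{\mathrm{Lk}}}
\newcommand{\Star}{{\mathrm{St}}}
\newcommand{\Sym}{{\mathrm{Sym}}}

\title{On finite actions of generalized Bestvina-Brady groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Leary and Vankov proved that the group $G_L^M(S)$ is virtually
  torsion-free for periodic $S$, and residually finite for profinitely
  closed $S$, when the covering $M\rightarrow L$ is pulled back from a
  finite covering of a sufficiently subdivided graph.  We give a short
  proof, which builds finite permutation actions one vertex of $L$ at a
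  time.  It works for every covering whose deck group is virtually
  torsion-free or residually finite respectively.  The same actions
  give special cube complexes, and so we obtain all three of the
  conjectures of Leary and Vankov.
\end{abstract}

\section{Introduction}

The first groups known to be of type $FP$ without being finitely
presented were found by Bestvina and Brady, as kernels of maps from
right-angled Artin groups to $\zz$~\cite{bb}.  By introducing branching
into their construction, Leary obtained uncountably many such
groups~\cite{ufp}.  His groups $G_L^M(S)$ depend on a finite connected
flag complex $L$, a connected regular covering $M\rightarrow L$ with
deck group $\pi=\pi(M,L)$, and a subset $S\subseteq\zz$.

Leary and Vankov studied the finite quotients of these groups
in~\cite{lv}.  Call $S$ \emph{periodic} if $S+n=S$ for some $n>0$, and
\emph{closed} if for each $k\notin S$ there is $n>0$ with
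$(k+n\zz)\cap S=\emptyset$.  Their main theorem~\cite[thm.~1.6]{lv}
concerns the case in which $M$ is a component of the pullback, along a
simplicial map $L\rightarrow\Gamma$, of a finite regular covering of a
simplicial graph $\Gamma$ obtained by cutting every edge of some graph
into at least $r$ pieces.  It says that $G_L^M(S)$ is virtually
torsion-free if $r\geq4$ and $S$ is periodic, and is residually finite
if $r\geq12$ and $S$ is closed.  In that situation $\pi$ is finite, so
their theorem is contained in the following one, whose two parts are
conjectures 1.3 and~1.4 of~\cite{lv}.

\begin{theorem}\label{thm:main}
  \begin{enumerate}
  \item[(i)] If $\pi$ is virtually torsion-free and $S$ is periodic,
    then $G_L^M(S)$ is virtually torsion-free.
  \item[(ii)] If $\pi$ is residually finite and $S$ is closed, then
    $G_L^M(S)$ is residually finite.
  \end{enumerate}
\end{theorem}

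The group $G_L^M(S)$ acts on a CAT(0) cube complex $X_L^M(S)$.  When
$S+n=S$ with $n>0$, the action extends to a cocompact action of a group
$G_L^M(S)\rtimes n\zz$.  Our second result is conjecture~1.8
of~\cite{lv}.  It contains~\cite[thm.~1.10]{lv}, where virtual
torsion-freeness is assumed and $L$ is subdivided.

\begin{theorem}\label{thm:special}
  Let $\pi$ be finite and let $S+n=S$ with $n>0$.  Then some
  finite-index subgroup of $G_L^M(S)\rtimes n\zz$ acts freely on
  $X_L^M(S)$ with quotient a compact special cube complex.
\end{theorem}

Together with the necessary conditions of~\cite[thm.~1.2]{lv},
Theorem~\ref{thm:main} gives a classification.

\begin{corollary}\label{cor:iff}
  Suppose that $S\neq\zz$.  If $\pi$ has torsion, then $G_L^M(S)$ is
  virtually torsion-free if and only if $\pi$ is virtually torsion-free
  and $S$ is periodic.  If $\pi\neq\{1\}$, then $G_L^M(S)$ is
  residually finite if and only if $\pi$ is residually finite and $S$
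  is closed.
\end{corollary}

In the cases omitted here, the group is respectively torsion-free or a
Bestvina-Brady group.

The proof in~\cite{lv} finds finite quotients in the case of graphs by
a calculation in wreath products, using Ore's theorem on commutators.
For residual finiteness it goes on to construct special cube complexes,
applies the theory of Haglund and Wise~\cite{hw}, and reduces from
closed to periodic sets by an argument with geodesics.  We replace
these steps by one formula, given in Lemma~\ref{lem:extend}.  Adding a
vertex to $L$ amounts to adding a generator that centralizes a retract,
and the formula extends any finite action over this generator.
Repeating it gives part~(i) of Theorem~\ref{thm:main}.  Repeating it
while following a given word gives part~(ii), directly from the
definition of the group and with no geometry.

Several of the ideas have older sources.  Retractions were used to
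prove residual finiteness of amalgams by Boler and Evans~\cite{be}, and
of graph products by Hsu and Wise~\cite{hsuwise}.  Recording a
retraction in an extra coordinate is reminiscent of the canonical
completion of~\cite{hw}.  Completing a partial permutation that traces
a word is the classical argument for free groups; see Hall~\cite{hall}.
The proof of Theorem~\ref{thm:special} adapts that
of~\cite[thm.~6.6]{lv}, replacing the abelian quotient used there by an
argument with commuting retractions in the style of
Minasyan~\cite{minasyan}.  Earlier cases of virtual specialness are due
to Vankov~\cite{vv}.  His recent preprint~\cite{vvnew} also takes up
the conjectures, starting from the reductions in~\cite{lv}.  We have
seen only excerpts of that preprint, and so we claim no priority for
the statements above.  Our proofs use neither it nor those reductions.

Section~\ref{sec:back} fixes notation.  The two parts of
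Theorem~\ref{thm:main} are proved in Sections \ref{sec:graded}
and~\ref{sec:rf}.  The remaining two sections, which are not needed for
that theorem, prove Theorem~\ref{thm:special} and
Corollary~\ref{cor:iff}.

\section{Background}\label{sec:back}

Write $p:M\rightarrow L$ for the covering map.  The right-angled Artin
group $A_M$ is generated by the vertex set $M^0$, with relations saying
that adjacent vertices commute.  Let $E=A_M\rtimes\pi$, where
$gvg^{-1}=g\cdot v$ for $g\in\pi$ and $v\in M^0$.  The \emph{height}
$h:E\rightarrow\zz$ is the homomorphism that sends each vertex to $1$
and $\pi$ to $0$.  Put
\[N(S)=\langle\, x\pi x^{-1} : x\in E,\ h(x)\in S\,\rangle,
\qquad\hbox{so that}\qquad yN(S)y^{-1}=N(S+h(y))\]
for all $y\in E$.  As in~\cite[section~2]{lv}, the groups to be studied
are defined by
\[G_L^M(S)=\ker h/N(S),\qquad
G_L^M(S)\rtimes n\zz=h^{-1}(n\zz)/N(S)\quad\hbox{when }S+n=S.\]

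For $v\in M^0$, the map $p$ takes the closed star $\Star(v)$
isomorphically to $\Star(p(v))$, which is a full subcomplex of $L$
because $L$ is flag.  Hence there is a retraction
\[\rho_v:E\rightarrow A_L\rightarrow A_{\Star(p(v))}
\cong A_{\Star(v)}\leq E.\]
It kills $\pi$, and sends a vertex $w$ to the vertex of $\Star(v)$
above $p(w)$ if there is one, and to the identity otherwise.

For $K\subseteq L^0$, let $E_K\leq E$ be generated by $\pi$ and
$p^{-1}(K)$.  This is the semidirect product with $\pi$ of the
right-angled Artin group on the full subcomplex spanned by $p^{-1}(K)$.
Thus $E_\emptyset=\pi$ and $E_{L^0}=E$.  Define $N_K(S)$ in the same
way as $N(S)$, but with $x$ ranging over $E_K$.

Now let $t\in M^0$ with $p(t)\notin K$, let $K'=K\cup\{p(t)\}$, and let
$C\leq E_K$ be generated by the neighbours of $t$ in $p^{-1}(K)$.  The
vertices above $p(t)$ are pairwise non-adjacent, and $\pi$ permutes them
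freely and transitively.  Eliminating the generators
$g\cdot t=gtg^{-1}$ for $g\neq1$ therefore gives
\begin{equation}\label{eq:hnn}
  E_{K'}=\langle\, E_K,\,t \,:\, ct=tc\ \hbox{ for all } c\in C\,\rangle.
\end{equation}
Moreover, $\rho_t$ restricts to a retraction $E_K\rightarrow C$.

Finally we recall the cube complex from~\cite{ufp}, in the form given
in~\cite[section~2]{lv}.  The universal cover $X_M$ of the Salvetti
complex of $A_M$ has vertex set $E/\pi$, with an edge joining $x\pi$ to
$xv\pi$ for each $x\in E$ and $v\in M^0$, and with cubes given by the
simplices of $M$.  The group $E$ acts on $X_M$, freely away from the
vertices, and $X_L^M(S)$ is the quotient $N(S)\backslash X_M$.  This
quotient is simply connected, since $N(S)$ is generated by elements
with fixed points.  Its vertex links are flag, since each of them
covers the vertex link of the Salvetti complex of $A_L$.  So it is a
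complete CAT(0) space by Gromov's criterion~\cite[ch.~II.5]{bh}.  The
stabilizer of the image of the vertex $x\pi$ is the image of
$x\pi x^{-1}$, which is trivial if $h(x)\in S$.  A finite group of
isometries of a complete CAT(0) space has a fixed
point~\cite[II.2.8]{bh}, and so:
\begin{equation}\label{eq:torsion}
  \parbox{0.82\textwidth}{\em every non-identity element of finite
  order in $G_L^M(S)$ lies in the image of $x\pi x^{-1}$ for some
  $x\in E$ with $h(x)\notin S$.}
\end{equation}

\section{Graded actions}\label{sec:graded}

Permutations will act on the right.

\begin{definition}
  A \emph{graded $E_K$-set} of modulus $n\geq0$ is a non-empty set
  $\Omega=\zz/n\zz\times F$ with an action of $E_K$ in which each
  element $x$ takes the \emph{level} $\{k\}\times F$ to the level
  $\{k+h(x)\}\times F$, for every $k\in\zz$.  It is
  \emph{$S$-admissible} if $\pi$ acts trivially on level $k$ for each
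  $k\in S$.
\end{definition}

In an $S$-admissible set, $N_K(S-k)$ fixes level $k$ pointwise.
Indeed, if $\omega$ has level $k$ and $h(x)\in S-k$, then $\pi$ fixes
$\omega x$ and so $x\pi x^{-1}$ fixes $\omega$.  In particular,
$G_L^M(S)$ acts on level $0$ of every $S$-admissible $E$-set.

In the next lemma $t$, $K'$ and $C$ are as in~(\ref{eq:hnn}).

\begin{lemma}\label{lem:extend}
  Let $\Omega$ be a graded $E_K$-set, let $\tau$ be any permutation of
  $\Omega$ that raises levels by one, and let $Q$ be the image of $C$
  in $\Sym(\Omega)$.  Then the formulae
  \[(\omega,q)\,x=(\omega x,\;q\rho_t(x))\quad\hbox{for }x\in E_K,
  \qquad (\omega,q)\,t=(\omega q^{-1}\tau q,\;q)\]
  make $\Omega\times Q$ into a graded $E_{K'}$-set, where
  $(\omega,q)$ has the same level as $\omega$.  The group $\pi$ acts on
  the first coordinate only.
\end{lemma}

\begin{proof}
  The first formula is an action of $E_K$, and $\rho_t$ kills $\pi$.
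  The second is a permutation, and it raises levels by one because $q$
  shifts all levels by the same amount.  For $c\in C$ we have
  $\rho_t(c)=c$, so
  \[(\omega,q)\,ct=(\omega c\,(qc)^{-1}\tau\, qc,\;qc)
  =(\omega q^{-1}\tau qc,\;qc)=(\omega,q)\,tc.\]
  Thus the relations in~(\ref{eq:hnn}) hold.
\end{proof}

Note that $\Omega\times Q$ is finite if $\Omega$ is, and is
$S$-admissible if $\Omega$ is.

\begin{corollary}\label{cor:action}
  Let $S+n=S$ with $n\geq0$, and let $\pi_0$ be a normal subgroup of
  $\pi$.  There is an $S$-admissible $E$-set of modulus $n$ in which
  every point of level outside $S$ has stabilizer $\pi_0$ in $\pi$.  It
  may be taken to be finite if $n>0$ and $\pi/\pi_0$ is finite.
\end{corollary}

\begin{proof}
  Let $E_\emptyset=\pi$ act on $\zz/n\zz\times\pi/\pi_0$, trivially on
  the levels in $S$ and by right multiplication on the others.  Apply
  Lemma~\ref{lem:extend} once for each vertex of $L$, each time with
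  $\tau:(k,f)\mapsto(k+1,f)$.
\end{proof}

Taking $n=0$ and $\pi_0=\{1\}$, we recover the known fact that
\begin{equation}\label{eq:embed}
  x\pi x^{-1}\hbox{ \em embeds in }G_L^M(S)
  \hbox{ \em whenever }h(x)\notin S,
\end{equation}
since $x\pi x^{-1}$ then acts freely on level $0$.

\begin{proof} (Theorem~\ref{thm:main}(i))
  Choose a torsion-free normal subgroup $\pi_0$ of finite index in
  $\pi$, and take a finite $E$-set as in Corollary~\ref{cor:action}.
  The stabilizer in $G_L^M(S)$ of a point $\omega$ of level $0$ has
  finite index.  By (\ref{eq:torsion}) and~(\ref{eq:embed}), a
  non-identity torsion element of this stabilizer would be the image of
  some $xgx^{-1}$, where $h(x)\notin S$ and $g\neq1$ is a torsion
  element of $\pi$.  But then $g$ fixes $\omega x$ and so lies in
  $\pi_0$, a contradiction.
\end{proof}

\section{Residual finiteness}\label{sec:rf}

Theorem~\ref{thm:main}(ii) is the case $K=L^0$, $k=0$ of the following
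proposition.

\begin{proposition}\label{prop:rf}
  Suppose that $\pi$ is residually finite and $S$ is closed.  For any
  $K\subseteq L^0$, $k\in\zz$ and $x\in E_K\setminus N_K(S-k)$, there is
  a finite $S$-admissible $E_K$-set in which $x$ moves a point of
  level~$k$.
\end{proposition}

\begin{proof}
  We use induction on $|K|$.  If $K=\emptyset$, the hypothesis on $x$
  says that $k\notin S$ and $1\neq x\in\pi$.  Choose $n>0$ with
  $(k+n\zz)\cap S=\emptyset$, and a finite quotient $F$ of $\pi$ in
  which $x$ survives.  Let $\pi$ act on $\zz/n\zz\times F$ by right
  multiplication on level $k$ and trivially on the other levels.

  Now assume the statement for $K$, take $t$, $K'$ and $C$ as
  in~(\ref{eq:hnn}), and let $x\in E_{K'}\setminus N_{K'}(S-k)$.  All
  elements of the coset $N_{K'}(S-k)x$ act alike on level $k$ of an
  $S$-admissible set.  So we may suppose that
  \[x=x_0t^{\epsilon_1}x_1\cdots t^{\epsilon_m}x_m,
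  \qquad x_i\in E_K,\quad\epsilon_i=\pm1,\]
  with $m$ least possible among all such expressions for all elements
  of the coset.  If $m=0$, apply the inductive hypothesis and then
  Lemma~\ref{lem:extend} with any $\tau$.  So let $m>0$.  Write
  $x_i=(x_i\rho_t(x_i)^{-1})\rho_t(x_i)$ and move the factor
  $\rho_t(x_i)\in C$ to the right past $t^{\epsilon_{i+1}}$, for
  $i=0,\ldots,m-1$ in turn.  This arranges that $\rho_t(x_i)=1$ for
  $i<m$.

  Put $y_0=1$, $y_i=y_{i-1}x_{i-1}t^{\epsilon_i}$ and $k_i=k+h(y_i)$.
  Call $i$ a \emph{turn} if $0<i<m$ and $\epsilon_{i+1}=-\epsilon_i$.
  If $i$ is a turn then $x_i\notin N_K(S-k_i)$.  For otherwise
  $y_ix_iy_i^{-1}\in N_{K'}(S-k)$, so we could delete $x_i$ without
  leaving the coset and then cancel $t^{\epsilon_i}t^{\epsilon_{i+1}}$.

  For $0\leq i\leq m$ choose a finite $S$-admissible $E_K$-set
  $\Omega_i$ and a point $\omega_i\in\Omega_i$ of level $k_i$, such
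  that $\omega_ix_i\neq\omega_i$ whenever $i$ is a turn.  The inductive
  hypothesis provides these at the turns, and a single point will do
  for the other $i$.  A graded action on $\zz/n\zz\times F$ lifts to
  one on $\zz/n'\zz\times F$ for any multiple $n'$ of $n$, so we may
  suppose that all the $\Omega_i$ have the same modulus.  Their
  disjoint union $\Omega$ is then a finite $S$-admissible $E_K$-set.

  We claim that some permutation $\tau$ of $\Omega$ raises levels by
  one and satisfies
  \[\omega_{i-1}x_{i-1}\tau^{\epsilon_i}=\omega_i
  \qquad\hbox{for }1\leq i\leq m.\]
  Each of these conditions prescribes that $\tau$ should take one
  point, its source, to a point one level higher, its target.  Two
  conditions share a point only if they are numbered $i$ and $i+1$ and
  $\omega_ix_i=\omega_i$.  In that case $i$ is not a turn, so the
  shared point is the source of one condition and the target of the
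  other.  The conditions thus define a partial injection from each
  level to the next.  All levels have the same finite size, so these
  injections extend to bijections, which proves the claim.

  Apply Lemma~\ref{lem:extend} with this $\tau$.  On
  $\Omega\times\{1\}$ the generator $t$ acts as $\tau$, and the
  elements $x_0,\ldots,x_{m-1}$ act as they do on $\Omega$.  Hence
  $(\omega_0,1)y_i=(\omega_i,1)$ for every $i$.  Since $x=y_mx_m$, the
  first coordinate of $(\omega_0,1)x$ lies in $\Omega_m$ rather than in
  $\Omega_0$.  So $x$ moves the point $(\omega_0,1)$, which has
  level~$k$.
\end{proof}

\section{Special cube complexes}\label{sec:special}

We use the definitions of~\cite{hw}.  Parallelism of directed edges is
the equivalence relation generated by being opposite sides of a square.
Two distinct directed edges \emph{osculate} if they have the same
initial vertex but do not form a corner of a square.  A non-positively
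curved cube complex is special if its hyperplanes are 2-sided and do
not cross themselves, no two parallel directed edges osculate, and no
two crossing hyperplanes are dual to a pair of osculating edges.

First note that $\rho_u\rho_v=\rho_v\rho_u$ if $u,v\in M^0$ are equal
or adjacent.  Indeed, both composites kill $\pi$, and both kill a
vertex $w$ unless $p(w)$ lies in the stars of both $p(u)$ and $p(v)$.
In that case $p(u),p(v),p(w)$ span a simplex of $L$.  It lifts to a
simplex containing $u$ and $v$, and both composites send $w$ to the
vertex of this lift above $p(w)$.

Let $\pi$ be finite, let $S+n=S$ with $n>0$, and let $\Omega'$ be a
finite $E$-set given by Corollary~\ref{cor:action} with $\pi_0=\{1\}$.
Since $E$ is finitely generated, there are finitely many homomorphisms
$E\rightarrow\Sym(\Omega')$ that kill $\pi$.  Let $R$ be the quotient
of $E$ by the intersection of their kernels, and let $E$ act diagonally
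on $\Omega=\Omega'\times R$, with levels taken from $\Omega'$.  This is
again a finite $S$-admissible set, and $\pi$ acts freely on its levels
outside~$S$.

\begin{lemma}\label{lem:stars}
  Let $u,v\in M^0$ be equal or adjacent, and let $a\in A_{\Star(u)}$,
  $b\in A_{\Star(v)}$ and $\omega\in\Omega$.  If $\omega a$ and
  $\omega b$ lie in the same $\pi$-orbit, then $\omega a=\omega b$.
\end{lemma}

\begin{proof}
  As $\pi$ acts trivially on $R$, the elements $a$ and $b$ have the
  same image in $R$.  Write $x\equiv y$ if $x$ and $y$ act alike on
  $\Omega'$.  By the definition of $R$, we have $\rho(a)\equiv\rho(b)$
  for every endomorphism $\rho$ of $E$ that kills $\pi$.  Hence
  \[a=\rho_u(a)\equiv\rho_u(b)=\rho_u\rho_v(b)\equiv\rho_u\rho_v(a)
  =\rho_v\rho_u(a)=\rho_v(a)\equiv\rho_v(b)=b.\]
  So $a$ and $b$ act alike on both factors of $\Omega$.
\end{proof}

\begin{proof} (Theorem~\ref{thm:special})
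  Let $H$ be the stabilizer in $E$ of a point of level $0$ in $\Omega$.
  It has finite index, satisfies $N(S)\leq H\leq h^{-1}(n\zz)$, and
  meets $x\pi x^{-1}$ trivially when $h(x)\notin S$.  So $H/N(S)$ acts
  freely on $X_L^M(S)$, with compact quotient $Y=H\backslash X_M$.  The
  edges of $Y$ are oriented by height and labelled by vertices of $L$.
  Opposite sides of a square agree in both respects, while adjacent
  sides have different labels.  Hence the hyperplanes are 2-sided and
  do not cross themselves.

  Identify $H\backslash E$ with an orbit in $\Omega$.  The vertices of
  $Y$ are then the $\pi$-orbits $\omega\pi$ in $H\backslash E$.  If
  $\omega=Hx$, write $[\omega,v^\epsilon]$ for the image of the
  directed edge from $x\pi$ to $xv^\epsilon\pi$, where $v\in M^0$ and
  $\epsilon=\pm1$.  The squares containing this edge are those that it
  spans with the edges $[\omega,u^{\pm1}]$ for $u$ adjacent to $v$, and
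  their opposite sides are the edges $[\omega u^{\pm1},v^\epsilon]$.
  So the directed edges parallel to $[\omega,v^\epsilon]$ are the
  $[\omega a,v^\epsilon]$ with $a\in A_{\link(v)}$.  The reverse of
  such an edge is $[\omega av^\epsilon,v^{-\epsilon}]$.

  If parallel edges $[\omega,v^\epsilon]$ and $[\omega a,v^\epsilon]$
  have the same initial vertex, then Lemma~\ref{lem:stars} with $u=v$
  and $b=1$ gives $\omega a=\omega$.  So the two edges coincide.

  Two crossing hyperplanes are dual to edges $[\omega,u]$ and
  $[\omega,v]$ for some $\omega$ and some adjacent $u,v\in M^0$.  Any
  directed edges dual to them have the form $[\omega a,u^\delta]$ and
  $[\omega b,v^\epsilon]$, with $a\in A_{\Star(u)}$,
  $b\in A_{\Star(v)}$ and $\delta,\epsilon=\pm1$.  If these have the
  same initial vertex, then $\omega a=\omega b$ by
  Lemma~\ref{lem:stars}, so they form a corner of a square.  Thus $Y$
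  is special.
\end{proof}

\section{Necessary conditions}\label{sec:necessary}

The argument in this section is that of~\cite[section~3]{lv}, and is
included for completeness.

\begin{proof} (Corollary~\ref{cor:iff})
  The conditions are sufficient by Theorem~\ref{thm:main}.  Since
  $S\neq\zz$, the group $\pi$ embeds in $G_L^M(S)$
  by~(\ref{eq:embed}), so the conditions on $\pi$ are necessary.

  Fix $1\neq g\in\pi$ and $v\in M^0$, and let $g_k$ be the image of
  $v^kgv^{-k}$ in $G_L^M(S)$.  Then $g_k=1$ for $k\in S$, while $g_k$
  has the same order as $g$ for $k\notin S$.  Choose an edge path
  $v=v_0,\ldots,v_l=g\cdot v$ in $M$, and let
  $a_i=v_{i-1}v_i^{-1}\in\ker h$.  Adjacent vertices commute, so
  \[a_1^k\cdots a_l^k\,g=v^k(g\cdot v)^{-k}g=v^kgv^{-k}.\]
  It follows that for each homomorphism $f$ from $G_L^M(S)$ to a finite
  group, the set $S_f=\{k:f(g_k)=1\}$ is periodic.  If $G_L^M(S)$ is
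  residually finite, then $S$ is the intersection of the sets $S_f$ and
  so is closed.  If some $f$ has torsion-free kernel, choose $g$ to
  have finite order.  Then $S=S_f$, and so $S$ is periodic.
\end{proof}

\end{document}
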